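\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\Fut}{{\mathcal F}}
\newcommand{\MA}{{\mathcal M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\ddb}{i\partial\bar\partial}

\title[K\"ahler-Ricci solitons on homogeneous toric bundles]
{A short existence proof for K\"ahler-Ricci solitons \\ on homogeneous toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Podest\`a and Spiro that every Fano homogeneous toric bundle over a flag manifold carries a K\"ahler-Ricci soliton, which is K\"ahler-Einstein when the Futaki invariant vanishes. The proof uses neither root systems nor the theory of the real Monge-Amp\`ere equation, and it does not assume the toric case. Its main estimate follows from convexity and integration by parts.
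\end{abstract}

\maketitle

\section{Introduction}

This paper concerns {\it homogeneous toric bundles}, that is, compact K\"ahler manifolds of the form
$$\pi: M = G^\C\times_{P,\tau}F \longrightarrow V = G^\C/P\ .$$
Here $V$ is a flag manifold of a complex semisimple group $G^\C$, the fiber $F$ is a compact toric K\"ahler manifold with torus $T = T^m$, and $\tau: P\to T^\C$ is a surjective holomorphic homomorphism.

A {\it K\"ahler-Ricci soliton} on $M$ is a pair $(\omega,X)$, formed by a K\"ahler form with Ricci form $\rho$ and a real vector field, for which
\begin{equation}\label{soliton}
\rho-\omega = \Lie_X\omega\ ,\qquad \Lie_{JX}\omega = 0\ .
\end{equation}
For $X=0$ this is the K\"ahler-Einstein equation. Our purpose is to give a simple proof of the following result.

\begin{theo}[Podest\`a and Spiro \cite{PS}]\label{main}
A homogeneous toric bundle $M$ carries a K\"ahler-Ricci soliton if and only if it is Fano. It carries a K\"ahler-Einstein metric if and only if it is Fano and its Futaki invariant is zero.
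\end{theo}

The case $F=\C P^1$ goes back to Koiso and Sakane (\cite{KS, Ko}), and the case where $V$ is a point is the theorem of Wang and Zhu (\cite{WZ}). Podest\`a and Spiro use the root system of $G^\C$ to reduce \eqref{soliton} to a real Monge-Amp\`ere equation, to which they adapt the estimates of \cite{WZ}. Later proofs and extensions use the continuity method (\cite{Do, Dg, DH}), the K\"ahler-Ricci flow (\cite{Hu}) or K-stability (\cite{De}, based on \cite{DS}). The equation on the fiber can also be treated variationally, with a separate regularity theory for weak solutions (\cite{BB}; see also \cite{AJL}).

We too use the continuity method. The argument is shorter for three reasons.
\begin{itemize}
\item[a)] The reduced equation is never computed. All we need is that the Duistermaat-Heckman measure is independent of the metric and dominates a multiple of the Lebesgue measure. Root data, the Fano criterion for $M$, the structure of its automorphism group and the Tian-Zhu invariant do not appear.
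\item[b)] The main difficulty in \cite{WZ} is to prove that a certain convex function grows linearly, uniformly along the path. There, the minimum value is bounded by means of John's ellipsoid and the comparison principle, and the minimum point is bounded by contradiction. We get the growth directly, by integrating two tangent plane inequalities (Proposition \ref{growth}).
\item[c)] The path starts at an explicit solution. Thus neither the Calabi-Yau theorem nor its extension by Zhu (\cite{Zh}) is needed.
\end{itemize}

The contribution of this paper lies in a) and b). The device in c) is a variant of Rubinstein's idea of extending Aubin's path to negative parameters (\cite{Ru}). The choice of the vector field, the openness and the second order estimate are in substance those of Tian and Zhu (\cite{TZ, TZ1}), and we include their proofs. The antecedents of b) are indicated in \S 4.

In \S 2 we set up the notation and state the general analytic facts that we quote. In \S 3 we attach a convex function to each invariant metric and choose the vector field. The estimate for convex functions is proved in \S 4, and in \S 5 we solve the soliton equation. The surjectivity of $\tau$ is never used and $V$ may be a point, so the theorem of Wang and Zhu is proved along the way.

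\section{Notations and preliminaries}

We write $V=G/K$, with $G$ a compact real form of $G^\C$ and $K = G\cap P$, and we put $N=\dim_\C M$. Since $K$ is compact, $\tau(K)\subset T$, and $M=G\times_{K,\tau}F$. The action of $T^\C$ on $F$ induces a holomorphic action on $M$ that commutes with $G$. The word {\it invariant} will always mean $G\times T$-invariant.

We identify $F$ with the fiber over $eK$. Its open orbit $F_\reg$ is identified with $T^\C=\C^m/2\pi i\mathbb Z^m$, with coordinates $z=x+is$. As $K$ acts only on $s$, the open set of full measure $M_\reg = G\times_{K,\tau}F_\reg$ splits as
$$M_\reg = Q\times\R^m\ ,\qquad Q = G\times_{K,\tau}T\ .$$
The group $G\times T$ acts trivially on $\R^m$ and transitively on $Q$, where it preserves a probability measure $dq$. Hence invariant functions restrict to functions of $x\in\R^m$. For $\xi\in\R^m$, the field $X_\xi=\sum\xi_j\,\partial/\partial x_j$ comes from the action of $T^\C$. It is therefore a real holomorphic vector field on all of $M$, and $JX_\xi$ comes from the action of $T$. We write $X_j$ for $\partial/\partial x_j$.

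If a volume form $\Omega$ has density $e^{-\phi}$ in holomorphic coordinates, we put $\Ric\Omega=\ddb\phi$. This form represents $2\pi c_1(M)$. A K\"ahler form $\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k$ has Ricci form $\rho=\Ric\omega^N$ and Laplacian $\square=g^{j\bar k}\partial_j\partial_{\bar k}$. (In \cite{PS} both forms are divided by $2\pi$, which does not affect \eqref{soliton}.) Since $M$ has non-trivial holomorphic vector fields with zeros, an Einstein constant must be positive by Bochner's theorem, and we scale it to $1$. When $M$ is Fano, its {\it Futaki invariant} is the functional on holomorphic vector fields
$$\Fut(Y)=\int_M Y(h)\,\omega^N\ ,\qquad\text{where}\quad \rho-\omega=\ddb h\ .$$
It does not depend on the K\"ahler form $\omega\in2\pi c_1(M)$ (\cite{Fu}).

Besides linear elliptic theory ($L^q$ and Schauder estimates), we use three standard inequalities.

\smallskip\noindent
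{\it Morrey's inequality} (\cite[Ch.~7]{GT}). If $v$ is smooth on a bounded convex open set $\Delta\subset\R^m$, then $\osc v=\sup v-\inf v\le C_\Delta\|\nabla v\|_{L^{m+1}(\Delta)}$.

\smallskip\noindent
{\it The Aubin-Yau inequality} (\cite[Ch.~3]{Sz}). For each K\"ahler form $\omega_0$ on a compact manifold there is a constant $B\ge0$ such that every K\"ahler form $\omega$, with Laplacian $\square$ and Ricci form $\rho$, satisfies
\begin{equation}\label{AY}
\square\log\tr_{\omega_0}\omega\ \ge\ -\frac{\tr_{\omega_0}\rho}{\tr_{\omega_0}\omega}-B\tr_\omega\omega_0\ .
\end{equation}

\noindent
{\it The Evans-Krylov estimate} (in the form of \cite[Thm.~1.1]{Wa}). Let $0<\beta<\alpha<1$ and let $\phi$ be a smooth plurisubharmonic function on the unit ball of $\C^N$, with $\det(\phi_{j\bar k})=e^f$. Then the $C^{2,\beta}$ norm of $\phi$ on the ball of radius $1/2$ is bounded in terms of $N,\alpha,\beta$ and of bounds for $|\phi|$, $\sum_j\phi_{j\bar j}$ and $\|f\|_{C^\alpha}$.

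\section{Invariant volume forms and the associated vector field}

From now on, until the proof of Theorem \ref{main}, we assume that $M$ is Fano. We call a volume form $\Omega$ {\it admissible} if it is invariant and $\omega=\Ric\Omega$ is positive. To obtain one, take any volume form with positive Ricci form and average its logarithm over $G\times T$. If $m=0$, then $\omega^N/\Omega$ is constant by homogeneity and $\omega$ is K\"ahler-Einstein. So we assume $m\ge1$.

An admissible $\Omega$ determines a smooth function $u:\R^m\to\R$ and a smooth invariant map $\mu:M\to\R^m$ through
$$\Omega|_{M_\reg}=e^{-u(x)}\,dq\,dx\ ,\qquad \Lie_{X_\xi}\Omega=-(\xi\cdot\mu)\,\Omega\ .$$
Clearly $\mu=\nabla u$ on $M_\reg$. Every other admissible form is $e^{-\varphi}\Omega$ for a smooth invariant function $\varphi$ on $M$, and its data are
\begin{equation}\label{change}
\omega+\ddb\varphi\ ,\qquad u+\varphi\ ,\qquad \mu+(X_1\varphi,\dots,X_m\varphi)\ .
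\end{equation}
The next lemma is the familiar fact that $\mu$ is a moment map.

\begin{lem}\label{moment}
Let $\Omega$ be admissible, $\xi\in\R^m$ and $\theta=\xi\cdot\mu$. For every smooth invariant function $\psi$,
\begin{equation}\label{ham}
\Lie_{X_\xi}\omega=\ddb\theta\ ,\qquad g^{j\bar k}\psi_j\theta_{\bar k}=X_\xi\psi\ .
\end{equation}
Moreover, the restriction of $\omega$ to $F_\reg$ is $\frac i4\sum \frac{\partial^2u}{\partial x_j\partial x_k}\,dz^j\wedge d\bar z^k$.
\end{lem}

\begin{proof}
Let $Z=\frac12(X_\xi-iJX_\xi)$. By $T$-invariance, $2\Lie_Z\Omega=-\theta\,\Omega$ and $2Z\psi=X_\xi\psi$. If $\Omega$ has local density $e^{-\phi}$, the first equality reads $\theta=2(Z^j\phi_j-\partial_jZ^j)$. Since $Z$ is holomorphic,
$$\theta_{\bar k}=2Z^jg_{j\bar k}\ ,\qquad\text{that is,}\qquad i\bar\partial\theta=2\,\imath_Z\omega\ .$$
This gives \eqref{ham}, because $\Lie_{X_\xi}\omega=2\,d\,\imath_Z\omega$. For the last claim, restrict the same identity to $F_\reg$, with $Z=\partial/\partial z^j$ and $\theta=\partial u/\partial x_j$.
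\end{proof}

In particular $u$ has positive definite Hessian, so $\nabla u$ is a diffeomorphism of $\R^m$ onto an open set $\Delta$. This set is bounded, since it lies in $\mu(M)$. A point $p$ belongs to $\Delta$ exactly when the strictly convex function $u(x)-p\cdot x$ has a minimum, that is, when it tends to $+\infty$ at infinity. Therefore $\Delta$ is convex. It is also independent of $\Omega$, because $\varphi$ in \eqref{change} is bounded. Finally, $e^{-u}$ is integrable, so the open convex sets $\{u<r\}$ have finite volume and are bounded. Hence $0\in\Delta$ and, by convexity, $u$ grows at least linearly.

\begin{lem}\label{DH}
The Duistermaat-Heckman measure $\eta=\mu_*(\omega^N)$ on $\Delta$ is independent of the admissible form $\Omega$, and $\eta\ge c\,dp$ on $\Delta$ for some $c>0$.
\end{lem}

\begin{proof}
Join two admissible forms by the path $e^{-r\varphi}\Omega$, $0\le r\le1$, with data $\omega_r$ and $\mu_r$. For any smooth $\chi:\R^m\to\R$,
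$$\frac d{dr}\int_M\chi(\mu_r)\,\omega_r^N=\int_M\Big(\sum_j(\partial_j\chi)(\mu_r)\,X_j\varphi+\chi(\mu_r)\,\square_r\varphi\Big)\,\omega_r^N\ .$$
This vanishes, by \eqref{ham} and an integration by parts in the last term.

Next, let $\Theta$ be a volume form of mass $1$ on $V$. By compactness, $\omega^N\ge c'\,\omega^m\wedge\pi^*\Theta$ for some $c'>0$. We integrate along the fibers, which $G$ permutes transitively, and use Lemma \ref{moment}. For $\chi\ge0$ this gives
$$\int_M\chi(\mu)\,\omega^N\ \ge\ c'\!\int_F\chi(\mu)\,\omega^m=c\int_{\R^m}\chi(\nabla u)\det\nabla^2u\ dx=c\int_\Delta\chi\,dp\ ,$$
with $c>0$ independent of $\chi$.
\end{proof}

\begin{prop}\label{field}
There are $\lambda\in\R^m$ and $\kappa>0$ such that $\nu=\kappa\,e^{\lambda\cdot p}\,\eta$ is a probability measure with $\int p\,d\nu=0$. If $\Fut=0$, one can take $\lambda=0$.
\end{prop}

\begin{proof}
Since $\eta\ge c\,dp$ near the origin, the function $\lambda\mapsto\int e^{\lambda\cdot p}\,d\eta$ tends to $+\infty$ at infinity. At a minimum point, its gradient $\int p\,e^{\lambda\cdot p}\,d\eta$ is zero.

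For the second claim, notice that $h=\log(\Omega/\omega^N)$ satisfies $\rho-\omega=\ddb h$. The form $\Lie_{X_\xi}\omega^N=-(X_\xi h+\xi\cdot\mu)\,\omega^N$ is exact, and so $\Fut(X_\xi)=-\int\xi\cdot p\ d\eta$.
\end{proof}

We fix such $\lambda$ and $\nu$, with $\lambda=0$ if $\Fut=0$, and we put $X=X_\lambda$.

\section{A uniform estimate for convex functions}

In this section $u_0$ is the convex function of a fixed admissible form and $u$ is that of an arbitrary one. We use only the following properties.
\begin{itemize}
\item[i)] $\nabla u$ and $\nabla u_0$ are diffeomorphisms onto the bounded convex set $\Delta\ni0$. In particular $u$ and $u_0$ are $R$-Lipschitz, with $R=\sup_\Delta|p|$.
\item[ii)] $u-u_0$ is bounded, and $u_0(x)\ge c_0|x|-C_0$ with $c_0>0$.
\item[iii)] The probability measure $\nu$ on $\Delta$ has barycenter $0$ and dominates a positive multiple of $dp$. In particular
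$$\delta=\min_{|e|=1}\int\max(e\cdot p,0)\,d\nu(p)>0\ .$$
\end{itemize}
The letters $c,C$ denote positive constants that depend only on $u_0$ and $\nu$.

The function $w$ below and the identity $\int\nabla u_0\,d\sigma=0$ come from \cite{WZ}. In the limiting case $t=1$, the hypothesis says that $\nu$ is the moment measure of $w$ in the sense of \cite{CK}. The constant $\delta$ and the identity $\int x\cdot\nabla w\,d\sigma=m$ are borrowed from that theory; compare \cite{CK}, \cite[\S2]{Kl} and \cite{Sa}.

\begin{prop}\label{growth}
Let $0\le t<1$, $b\in\R$ and $w=tu+(1-t)u_0+b$. If $\nabla u$ pushes the measure $\sigma=e^{-w}dx$ forward to $\nu$, then
$$w(x)\ge c|x|-C\qquad\text{for all } x\in\R^m\ .$$
\end{prop}

\begin{proof}
The measure $\sigma$ has mass $1$. As $e^{-w}$ decays exponentially and $\nabla w$ is bounded, integration by parts gives $\int\nabla w\,d\sigma=0$ and $\int x\cdot\nabla w\,d\sigma=m$. We also have $\int\nabla u\,d\sigma=\int p\,d\nu=0$. Since $t<1$, it follows that
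\begin{equation}\label{balance}
\int\nabla u_0\,d\sigma=0\ .
\end{equation}
Let $a$ be the minimum point of $u$, and put
$$E(x)=(x-a)\cdot\nabla u(x)\ ,\qquad I=\int E\,d\sigma=\int x\cdot\nabla u\,d\sigma\ .$$
By convexity, $E\ge u-u(a)\ge0$ and $x\cdot\nabla u_0\ge u_0-u_0(0)\ge-C$. Hence
\begin{equation}\label{tI}
tI=m-(1-t)\int x\cdot\nabla u_0\,d\sigma\le C\ .
\end{equation}

We first show that $I$ controls the growth of $u$. For all $x$ and $y$, convexity gives
$$(y-a)\cdot\nabla u(x)\ \le\ u(y)-u(x)+E(x)\ \le\ u(y)-u(a)+E(x)\ .$$
The last expression is non-negative, so it also bounds the positive part of the first. Integrating with respect to $d\sigma(x)$, we get
\begin{equation}\label{cone}
\delta\,|y-a|\le u(y)-u(a)+I\ .
\end{equation}
Since $u(y)-u(a)\le E(y)$, a second integration gives $\int|y-a|\,d\sigma(y)\le2I/\delta$.

Next we show that $I$ controls $a$. Since $u_0$ is convex and $R$-Lipschitz,
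\begin{align*}
u_0(a)-R|x-a|\ \le\ u_0(x)\ &\le\ u_0(x-a)+a\cdot\nabla u_0(x)\\
&\le\ u_0(0)+R|x-a|+a\cdot\nabla u_0(x)\ .
\end{align*}
Integrating and using \eqref{balance}, we find $u_0(a)\le u_0(0)+4RI/\delta$. By ii) and \eqref{tI}, this implies $t|a|\le C$.

Now \eqref{cone} and the inequality $u(a)\ge u(0)-R|a|$ give
$$t\big(u(y)-u(0)\big)\ \ge\ t\delta|y|-(\delta+R)\,t|a|-tI\ \ge\ t\delta|y|-C\ .$$
Together with ii), this yields $w(y)-w(0)\ge\min(\delta,c_0)\,|y|-C$. Finally $w(0)\ge-C$, because $1=\int e^{-w}dx\ge e^{-w(0)}\int e^{-R|x|}dx$.
\end{proof}

The passage from linear growth to a uniform bound is a known application of Morrey's inequality (see \cite{Do, BB}). Let $H(x)=\sup_{p\in\Delta}x\cdot p$.

\begin{lem}\label{morrey}
If $\nabla u$ pushes a measure $\sigma$ forward to $\nu$, then
$$\osc(u-H)\le C\Big(\int|x|^{m+1}d\sigma\Big)^{1/(m+1)}\ .$$
\end{lem}

\begin{proof}
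Let $v:\Delta\to\R$ be the Legendre transform of $u$, so that $\nabla v$ is the inverse of $\nabla u$ and $u(x)=\sup_{p\in\Delta}(x\cdot p-v(p))$. Then $\osc(u-H)\le\osc v$. By iii),
$$\int_\Delta|\nabla v|^{m+1}dp\le C\int_\Delta|\nabla v|^{m+1}d\nu=C\int|x|^{m+1}d\sigma\ ,$$
and Morrey's inequality concludes the proof.
\end{proof}

\section{The solution of the soliton equation on $M$ and the proof of Theorem \ref{main}}

For an admissible $\Omega$, with data $\omega$, $u$, $\mu$, we put
$$\theta=\lambda\cdot\mu\ ,\qquad \MA(\Omega)=\kappa\,e^{\theta}\omega^N\ .$$
By Lemma \ref{DH}, $\MA(\Omega)$ is a probability measure and $\mu_*\MA(\Omega)=\nu$. Given an admissible reference form $\Omega_0$, with data $\omega_0$, $u_0$, $\mu_0$, we say that $\varphi$ is a {\it solution at time} $t$ if $\Omega=e^{-\varphi}\Omega_0$ is admissible and
\begin{equation}\label{path}
\MA(\Omega)=e^{-t\varphi-b}\,\Omega_0\qquad\text{for some } b\in\R\ .
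\end{equation}
Adding a constant to a solution gives a solution. With $f_0=\log(\Omega_0/\MA(\Omega_0))$, the equation reads
\begin{equation}\label{scalar}
\log\frac{(\omega_0+\ddb\varphi)^N}{\omega_0^N}+X\varphi+t\varphi=f_0-b\ .
\end{equation}
Taking Ricci forms in \eqref{path} and using \eqref{ham}, we get
\begin{equation}\label{ricci}
\rho-\Lie_X\omega=\rho-\ddb\theta=t\omega+(1-t)\omega_0\ .
\end{equation}

We choose $\Omega_0$ so that one solution is evident. Take any admissible $\Omega_*$ and write $\MA(\Omega_*)=e^f\Omega_*$. Fix $\varepsilon\in(0,1)$ so small that $\Omega_0=e^{\varepsilon f}\Omega_*$ is admissible. Then $\varphi_*=\varepsilon f$ is a solution at time $t_*=1-1/\varepsilon$, with $b=0$.

\begin{lem}\label{open}
The set of times $t<1$ at which there is a solution is open.
\end{lem}

\begin{proof}
Fix $\alpha\in(0,1)$ and let $\mathcal C^k$ be the Banach space of invariant $C^{k,\alpha}$ functions modulo constants. We regard \eqref{scalar} as an equation in $\mathcal C^0$ for the unknown $\varphi\in\mathcal C^2$. Its linearization at a solution is $L+t$, where $L=\square+X$. This is a compact perturbation of the isomorphism $\square:\mathcal C^2\to\mathcal C^0$. By the implicit function theorem and elliptic regularity, it suffices to prove that it is injective.

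Suppose that $\psi$ is invariant and $L\psi+t\psi$ is constant. Then $\psi$ is smooth. We use covariant derivatives in a unitary frame for $\omega$, summing over repeated indices. By \eqref{ham}, $L\psi=\psi_{\bar jj}+\theta_j\psi_{\bar j}$, and the Ricci identity gives
$$-t\psi_{\bar k}=(L\psi)_{\bar k}=e^{-\theta}\big(e^\theta\psi_{\bar j\bar k}\big)_j-(\rho_{j\bar k}-\theta_{j\bar k})\,\psi_{\bar j}\ .$$
Insert \eqref{ricci}, multiply by $\psi_k$ and integrate by parts against $e^\theta\omega^N$. The result is
$$\int_M\Big(\psi_{\bar j\bar k}\psi_{jk}+(1-t)\,(g_0)_{j\bar k}\,\psi_{\bar j}\psi_k\Big)\,e^\theta\omega^N=0\ ,$$
where $g_0$ is the metric of $\omega_0$. Both terms are non-negative and $t<1$, so $\psi$ is constant.
\end{proof}

\begin{prop}\label{bounds}
The solutions at times $t\in[t_*,1)$, normalized by $\max\varphi=0$, are uniformly bounded in $C^k(M)$ for every $k$, and they satisfy $\omega\ge c\,\omega_0$ with a uniform $c>0$.
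\end{prop}

\begin{proof}
All constants in this proof are independent of $t$ and $\varphi$.

\smallskip
{\it The uniform bound.} Let $w=u_0+t\varphi+b=tu+(1-t)u_0+b$. By \eqref{path}, we have $\MA(\Omega)=e^{-w}dq\,dx$ on $M_\reg$. Hence $\nabla u$ pushes $e^{-w}dx$ forward to $\nu$. We claim that
$$w(x)\ge c|x|-C\ .$$
For $t\ge0$ this is Proposition \ref{growth}. For $t<0$, consider a maximum point of $\varphi$ on $M$. There $X\varphi=0$ and $\omega\le\omega_0$, so \eqref{scalar} gives $t\varphi+b\ge\min f_0$. This point minimizes $t\varphi$, so $w\ge u_0+\min f_0$ everywhere and the claim follows.

By Lemma \ref{morrey}, $\osc(u_0+\varphi-H)\le C$. This holds for $\varphi_*$ too. Subtracting, we get $\osc(\varphi-\varphi_*)\le C$, and so $|\varphi|\le C$. Then $b=\log\int_Me^{-t\varphi}\Omega_0$ is bounded. So is $X\varphi=\lambda\cdot(\mu-\mu_0)$, since $\mu$ and $\mu_0$ take values in $\overline\Delta$. By \eqref{scalar},
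\begin{equation}\label{volume}
c\,\omega_0^N\le\omega^N\le C\omega_0^N\ .
\end{equation}

{\it The second order bound.} Let $S=\tr_{\omega_0}\omega$ and $S'=\tr_\omega\omega_0$. Since $X$ is holomorphic,
$$\tr_{\omega_0}\Lie_X\omega=XS+\langle\Lie_X\omega_0,\omega\rangle_{\omega_0}\le XS+CS\ .$$
By \eqref{ricci}, $\tr_{\omega_0}\rho\le XS+CS+C$. As $1/S\le S'$, inequality \eqref{AY} gives $L\log S\ge-C-AS'$ for a uniform constant $A>0$, where again $L=\square+X$. On the other hand, $L\varphi=N-S'+X\varphi\le C-S'$. Therefore
$$L\big(\log S-(A+1)\varphi\big)\ge S'-C\ .$$
At a maximum point of $\log S-(A+1)\varphi$ we thus have $S'\le C$, and hence
$$S\le N\,(S')^{N-1}\,\omega^N/\omega_0^N\le C\ .$$
Since $\varphi$ is bounded, $S\le C$ on all of $M$. With \eqref{volume}, this shows that $c\,\omega_0\le\omega\le C\omega_0$.

\smallskip
{\it The higher order bounds.} Both $\varphi$ and its $\omega_0$-Laplacian $S-N$ are bounded, so the $L^q$ estimates bound $\varphi$ in $C^{1,\alpha}$. By \eqref{scalar}, $\log(\omega^N/\omega_0^N)$ is then bounded in $C^\alpha$. The Evans-Krylov estimate, applied to the sum of $\varphi$ and a local potential of $\omega_0$, bounds $\varphi$ in $C^{2,\beta}$. The remaining bounds follow by differentiating \eqref{scalar} and applying the Schauder estimates.
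\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(\omega,X)$ is a K\"ahler-Ricci soliton, then $\rho-\omega=d\,\imath_X\omega$ is exact, and so $M$ is Fano. If $\omega$ is K\"ahler-Einstein, then in addition $h$ is constant and $\Fut=0$.

Conversely, let $M$ be Fano, and consider the set of times in $[t_*,1)$ at which \eqref{path} has a solution. It contains $t_*$ and it is open in $[t_*,1)$ by Lemma \ref{open}. By Proposition \ref{bounds} and the Arzel\`a-Ascoli theorem, there is a solution at every point of its closure in $[t_*,1]$. Hence the set is all of $[t_*,1)$, and there is a solution at time $1$ as well. For this solution \eqref{ricci} reads $\rho-\omega=\Lie_X\omega$, while $\Lie_{JX}\omega=0$ by $T$-invariance. Thus $(\omega,X)$ is a K\"ahler-Ricci soliton. If $\Fut=0$, then $X=0$ by our choice of $\lambda$, and $\omega$ is K\"ahler-Einstein.
\end{proof}

\end{document}
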